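\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand\cM{{\mathcal M}}
\newcommand\cS{{\mathcal S}}
\newcommand\cX{{\mathcal X}}
\DeclareMathOperator{\cl}{cl}

\title{Covering set pairs by undirected edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Frank and Jord\'an solved the directed vertex-connectivity augmentation problem by showing that a crossing bisupermodular function can be optimally covered by arcs in polynomial time. We show that the analogous problem for symmetric functions and undirected edges is NP-hard and needs exponentially many function evaluations. We then give three obstructions for the functions that come from graphs. Certifying that an augmentation of an $n$-vertex graph is optimal can require $2^{\Omega(\sqrt n)}$ separators. V\'egh's min-max formula for augmentation by one does not extend to arbitrary graphs, even in a much more generous form. The polymatroids that arise can fail to embed in any matroid with the double circuit property. We do not determine the complexity of the problem for graphs.
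\end{abstract}

\paragraph{MSC classes:} 05C40, 05B35, 90C27

\section{Introduction}

Let $G=(V,E)$ be a simple graph on $n$ vertices and let $k<n$. We write $\tau_k(G)$ for the least number of new edges that make $G$ $k$-connected. Whether $\tau_k(G)$ can be computed in polynomial time is a long-standing open problem. Jackson and Jord\'an~\cite{JJ} gave a polynomial algorithm for each fixed $k$. V\'egh~\cite{Ve} gave an algorithm and a min-max formula for arbitrary $k$ when $G$ is $(k-1)$-connected. The case $k=n-3$ is equivalent to finding a largest square-free $2$-matching in the complement of $G$, see~\cite{BK}. Noguchi and Terao~\cite{NT} recently gave an approximation scheme for that matching problem.

The directed problem was solved by Frank and Jord\'an~\cite{FJ}. They recorded the demand of each cut as a function on pairs of disjoint sets. Their min-max theorem and algorithm apply to every function satisfying a certain supermodular inequality. For an undirected graph the demand function satisfies the same inequality and is also symmetric. This raises the question of whether every symmetric function of this kind can be optimally covered by undirected edges in polynomial time. The corresponding problem for set functions, which generalises edge-connectivity augmentation, was solved by Bencz\'ur and Frank~\cite{BF}.

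\subsection{Main results}

We answer the question for set pairs in the negative. The problem is NP-hard, and an algorithm that has only an evaluation oracle must make exponentially many calls to it (Theorem~\ref{thm:hard}). The proof encodes matroid matching as a covering problem and then uses the hard instances of Lov\'asz~\cite{Lo81} and of Jensen and Korte~\cite{JK}.

The functions in this reduction are not demand functions of graphs, so the result falls short of settling the complexity of $\tau_k(G)$. Our remaining results concern graphs, and show that three natural routes to an algorithm are closed.

In the theorems of Frank and Jord\'an and of V\'egh, optimality is certified by polynomially many cuts. We construct graphs in which $2^{\Omega(\sqrt n)}$ separators are each indispensable: if any one of them is ignored, the optimum drops (Theorem~\ref{thm:witness}).

V\'egh's formula splits the missing edges into classes and rounds up a linear bound on each class. We show that no bound of this form is exact in general, even if each class may use all of its cut and partition inequalities. The gap can be a factor of $8/7$ when $k=n-3$ (Theorem~\ref{thm:packing}).

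Finally, one might try to apply the matroid matching theorems of Lov\'asz~\cite{Lo80} and of Dress and Lov\'asz~\cite{DL} to the polymatroids formed by the feasible degrees. We show that these include the V\'amos configuration, again when $k=n-3$ (Theorem~\ref{thm:vamos}).

Section~\ref{sec:prelim} fixes notation and Section~\ref{sec:hard} treats general functions. Section~\ref{sec:graphs} constructs the graphs, Section~\ref{sec:vamos} gives the polymatroid, and Section~\ref{sec:end} records what remains open.

\section{Preliminaries}\label{sec:prelim}

\subsection{Set pairs}

A \emph{set pair} on $V$ is an ordered pair $(A,B)$ of disjoint non-empty subsets of $V$. Two set pairs $X=(A,B)$ and $Y=(A',B')$ are \emph{dependent} if $A\cap A'\neq\emptyset$ and $B\cap B'\neq\emptyset$. In this case we put
\[
X\wedge Y=(A\cap A',B\cup B'),\qquad X\vee Y=(A\cup A',B\cap B'),
\]
and we call $X$ and $Y$ \emph{comparable} if $\{X\wedge Y,X\vee Y\}=\{X,Y\}$.

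\begin{definition}
A non-negative integer function $p$ on set pairs is \emph{crossing bisupermodular} if
\begin{equation}\label{eq:bisuper}
p(X)+p(Y)\le p(X\wedge Y)+p(X\vee Y)
\end{equation}
whenever $X$ and $Y$ are dependent and $p(X),p(Y)>0$. It is \emph{symmetric} if $p(A,B)=p(B,A)$ for all set pairs. A multiset $F$ of edges on $V$ \emph{covers} $p$ if, for every set pair $(A,B)$, at least $p(A,B)$ edges of $F$ join $A$ to $B$. The least size of a cover is denoted by $\tau(p)$.
\end{definition}

\subsection{The complement of a graph}

Let $H$ be the complement of $G$ and put $t=n-k-1$. A \emph{biclique} of a set $J\subseteq E(H)$ is a set pair $(A,B)$ with $ab\in J$ for all $a\in A$ and $b\in B$. Its \emph{order} is $|A|+|B|$. We call $J$ \emph{admissible} if it has no biclique of order $t+2$.

\begin{lemma}\label{lem:complement}
Let $F\subseteq E(H)$. Then $G+F$ is $k$-connected if and only if $E(H)\setminus F$ is admissible.
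\end{lemma}

\begin{proof}
Since $n>k$, the graph $G+F$ fails to be $k$-connected exactly when some set pair $(A,B)$ with $|A|+|B|\ge n-k+1=t+2$ is joined by no edge of $G+F$. Such a pair is a biclique of $E(H)\setminus F$, and it can be shrunk to one of order exactly $t+2$.
\end{proof}

\subsection{Double circuits}

A set $D$ in a matroid with rank function $r$ is a \emph{double circuit} if $r(D-e)=r(D)=|D|-2$ for all $e\in D$. Following~\cite{DL}, the matroid has the \emph{double circuit property} if
\[
r\big(\cl(C_1)\cap\dots\cap\cl(C_\ell)\big)\ge\ell-2
\]
whenever $C_1,\dots,C_\ell$ are the circuits contained in a double circuit. Dress and Lov\'asz proved that full linear and full algebraic matroids have this property, and that it implies Lov\'asz's min-max formula for matroid matching.

\section{Symmetric bisupermodular functions}\label{sec:hard}

Let $S$ be a set partitioned into $m$ pairs, and write $s'$ for the partner of $s\in S$. Let $\cM=(S,r)$ be a matroid of rank $2a$. Add a new element $o$ and define $p_\cM$ on the set pairs of $S+o$ by
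\begin{align*}
p_\cM(A,\{o\})=p_\cM(\{o\},A)&=2a-r(S\setminus A) &&\text{for }\emptyset\ne A\subseteq S,\\
p_\cM(\{s\},\{o,s'\})=p_\cM(\{o,s'\},\{s\})&=1 &&\text{for }s\in S,
\end{align*}
with value zero on all other set pairs.

\begin{lemma}\label{lem:valid}
The function $p_\cM$ is symmetric and crossing bisupermodular.
\end{lemma}

\begin{proof}
Symmetry is clear. Let $X$ and $Y$ be distinct dependent set pairs of positive value. If they are comparable then \eqref{eq:bisuper} holds with equality. After reversing both pairs if necessary, we may assume that $X=(A,\{o\})$ or $X=(\{s\},\{o,s'\})$.

Suppose that $X=(A,\{o\})$. Then $o$ lies in the second set of $Y$. If $Y=(A',\{o\})$, then \eqref{eq:bisuper} follows from the submodularity of $r$. Otherwise $Y=(\{s\},\{o,s'\})$ with $s\in A$, and the two pairs are comparable.

Suppose that $X=(\{s\},\{o,s'\})$. Then $s$ lies in the first set of $Y$. Hence $Y=(A,\{o\})$ with $s\in A$, or $Y=(\{o,s\},\{s'\})$. In both cases the pairs are comparable.
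\end{proof}

\begin{lemma}\label{lem:value}
We have $\tau(p_\cM)\ge m+a$, with equality if and only if some base of $\cM$ is a union of pairs.
\end{lemma}

\begin{proof}
Let $F$ be a cover and put $Y=\{s\in S: so\in F\}$. If $Y\neq S$ then no edge of $F$ joins $S\setminus Y$ to $o$, so $p_\cM(S\setminus Y,\{o\})=0$. Thus $r(Y)=2a$ in all cases.

For $s\notin Y$, the set pair $(\{s\},\{o,s'\})$ forces $ss'\in F$. At most $|Y|/2$ pairs are contained in $Y$, so
\[
|F|\ge |Y|+m-|Y|/2\ge m+a .
\]
If equality holds then $Y$ is a union of pairs and $|Y|=r(Y)=2a$.

Conversely, suppose that the base $Y$ is a union of pairs. Take the edges $so$ for $s\in Y$, together with $ss'$ for each pair outside $Y$. These $m+a$ edges cover each $(\{s\},\{o,s'\})$. They also cover each $(A,\{o\})$, since $|Y\cap A|=2a-|Y\setminus A|\ge 2a-r(S\setminus A)$.
\end{proof}

\begin{theorem}\label{thm:hard}
Consider the problem of computing $\tau(p)$ for a symmetric crossing bisupermodular function $p$.
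\begin{enumerate}
\item[(a)] A deterministic algorithm that accesses $p$ only by evaluating it needs at least $\binom{2a}{a}$ evaluations for some function on $4a+1$ elements.
\item[(b)] The problem is NP-hard for a class of functions that can be evaluated in polynomial time.
\end{enumerate}
\end{theorem}

\begin{proof}
We use the matroids of~\cite{JK,Lo81}. Let $1\le a<m$, and for $I\subseteq[m]$ let $S_I$ be the union of the pairs indexed by $I$. Given a family $\cX$ of $a$-subsets of $[m]$, put
\[
r_\cX(Y)=\begin{cases}2a-1&\text{if $Y=S_I$ for some $a$-set $I\notin\cX$,}\\ \min\{|Y|,2a\}&\text{otherwise.}\end{cases}
\]
Two distinct sets $S_I$ of size $2a$ share at most $2a-2$ elements. Hence $r_\cX$ is the rank function of a sparse paving matroid. Let $p_\cX$ be the associated function on set pairs. By Lemmas~\ref{lem:valid} and~\ref{lem:value} it is a valid input, and $\tau(p_\cX)=m+a$ if and only if $\cX\ne\emptyset$.

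(a) Take $m=2a$. The functions $p_\emptyset$ and $p_{\{I\}}$ have different optima, but they differ only at $(S\setminus S_I,\{o\})$ and its reverse. On input $p_\emptyset$, a correct algorithm must therefore evaluate one of these two set pairs for every $a$-set $I$.

(b) Given a graph on $[m]$, let $\cX$ be the family of its cliques of size $a$. Then $p_\cX$ can be evaluated in polynomial time, and $\tau(p_\cX)=m+a$ exactly when such a clique exists.
\end{proof}

\section{Lower bounds for graphs}\label{sec:graphs}

Fix integers $m>t\ge2$. We construct a graph $H_{t,m}$ from two vertices $x,y$ and $m$ disjoint triangles $z_iu_iv_i$. Join each $z_i$ to both $x$ and $y$. Then attach $t-2$ pendant edges to each $z_i$, and $t-1$ pendant edges to each of $u_i$ and $v_i$. The resulting graph has $n=2+m(3t-1)$ vertices. Let $G_{t,m}$ be its complement and put $k=n-t-1$.

Let $E_i$ be the set of the $3t+1$ edges that meet $\{z_i,u_i,v_i\}$, and let $P_i\subset E_i$ consist of the $3t-4$ pendant edges. An index $i$ is \emph{full} in an edge set $J$ if $xz_i,yz_i\in J$. Every $4$-cycle of $H_{t,m}$ has the form $xz_iyz_j$. Hence $J$ is admissible if and only if it has maximum degree at most $t$ and fewer than $t$ full indices.

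For $I\subseteq[m]$, define $J_I$ by
\[
J_I\cap E_i=\begin{cases}P_i\cup\{xz_i,yz_i,u_iv_i\}&\text{if }i\in I,\\ P_i\cup\{z_iu_i,z_iv_i\}&\text{if }i\notin I,\end{cases}
\]
and put $F_I=E(H_{t,m})\setminus J_I$. Then $|F_I|=3m-|I|$, and $J_I$ has maximum degree at most $t$ whenever $|I|\le t$.

\begin{lemma}\label{lem:opt}
We have $\tau_k(G_{t,m})=3m-t+1$, and $F_I$ is an optimal augmentation whenever $|I|=t-1$.
\end{lemma}

\begin{proof}
Let $J$ be admissible. Suppose that it contains $c$ edges of the $i$-th triangle and $f$ of the edges $xz_i,yz_i$. Summing the degrees of $z_i,u_i,v_i$ gives $|J\cap E_i|\le3t-c$. Counting edges directly gives $|J\cap E_i|\le3t-4+c+f$. Averaging these inequalities, we obtain
\[
|J\cap E_i|\le3t-2+\lfloor f/2\rfloor .
\]
There are at most $t-1$ full indices, so $|J|\le m(3t-2)+t-1$. This bound is attained by $J_I$ when $|I|=t-1$. The result now follows from Lemma~\ref{lem:complement}.
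\end{proof}

\subsection{Families of separators}

\begin{definition}
Let $K\subseteq V$ with $|K|<k$. A set $F$ of new edges \emph{repairs} $K$ if $G+F-K$ is $(k-|K|)$-edge-connected. A family $\cS$ of such sets $K$ is a \emph{witness} if every $F$ that repairs all members of $\cS$ has at least $\tau_k(G)$ edges.
\end{definition}

The graph $G+F$ is $k$-connected if and only if $F$ repairs every $K$ with $|K|<k$, so a witness always exists. V\'egh's theorem provides one of polynomial size when $G$ is $(k-1)$-connected.

\begin{theorem}\label{thm:witness}
Every witness for $G_{t,m}$ has at least $\binom mt$ members. When $m=2t$, this number is $2^{\Omega(\sqrt n)}$.
\end{theorem}

\begin{proof}
Let $I$ be a $t$-subset of $[m]$. Put $Z_I=\{z_i:i\in I\}$ and $K_I=V\setminus(Z_I\cup\{x,y\})$. By Lemma~\ref{lem:opt} we have $|F_I|<\tau_k(G_{t,m})$. It therefore suffices to show that $F_I$ repairs every set other than $K_I$, since then every witness contains $K_I$.

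Suppose that $F_I$ does not repair $K$. Then $V\setminus K$ has a partition into non-empty sets $A$ and $B$ such that the number $j$ of pairs in $A\times B$ not belonging to $J_I$ satisfies
\begin{equation}\label{eq:few}
j\le k-|K|-1=|A|+|B|-t-2 .
\end{equation}
In particular $j<|A||B|$, so some edge $ab\in J_I$ joins $A$ to $B$. From each of the $j$ missing pairs, delete an end other than $a$ and $b$. This leaves a biclique of $J_I$ of order at least $t+2$. The only such biclique, up to reversal, is $(\{x,y\},Z_I)$. We may thus assume that $\{x,y\}\subseteq A$ and $Z_I\subseteq B$.

Let $h=|A|+|B|-t-2$ be the number of other vertices of $A\cup B$. In $J_I$, a vertex of $B\setminus Z_I$ is adjacent to neither $x$ nor $y$. A vertex of $A\setminus\{x,y\}$ has at most one neighbour in $Z_I$, and it has none if $t=2$. In either case it misses at least two vertices of $Z_I$. Hence $j\ge2h$. Since \eqref{eq:few} says that $j\le h$, we obtain $h=0$ and $K=K_I$.

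For the last assertion, note that $n\le6t^2$ when $m=2t$.
\end{proof}

\subsection{Rounded linear bounds}

We next consider bounds that may use any number of separators. Let $G$ be a graph with complement $H$, and let $Q\subseteq E(H)$. A \emph{clump} of $Q$ is a family of $\ell\ge2$ disjoint non-empty vertex sets such that every pair of vertices from different sets belongs to $Q$, and the number $s$ of vertices outside these sets is less than $k$. Its \emph{demand} is $\ell-1$ if $s=k-1$, and $\lceil\ell(k-s)/2\rceil$ otherwise.

Let $\tau^*(Q)$ be the least total weight of a vector in $[0,1]^Q$ such that, for each clump of $Q$, the edges between different sets of the clump have weight at least its demand. Deleting $s$ vertices from a $k$-connected graph leaves a $(k-s)$-edge-connected graph. Every augmentation $F$ therefore satisfies $|F\cap Q|\ge\lceil\tau^*(Q)\rceil$. It follows that
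\[
\tau_k(G)\ge\beta_k(G):=\max\sum_{j}\lceil\tau^*(Q_j)\rceil ,
\]
where the maximum is over all partitions $Q_1,Q_2,\dots$ of $E(H)$. The lower bounds in V\'egh's formula~\cite{Ve} are obtained by rounding clump inequalities on disjoint edge sets, so they are at most $\beta_k(G)$. Thus $\tau_k(G)=\beta_k(G)$ when $G$ is $(k-1)$-connected.

\begin{lemma}\label{lem:frac}
We have $\tau^*(E(H_{t,m}))\le3m-t$.
\end{lemma}

\begin{proof}
Let $w$ be the average of the incidence vectors of the sets $F_I$ with $|I|=t$. Its total weight is $3m-t$. A clump has at least $t+2\ge4$ vertices, and no edge of $H_{t,m}$ lies in two triangles. Hence every clump has exactly two sets.

By the proof of Theorem~\ref{thm:witness}, each $F_I$ meets the demand of every clump except $(\{x,y\},Z_I)$, whose demand is one. Every other $F_{I'}$ has at least two edges in that clump. There are at least two $t$-subsets of $[m]$, so $w$ meets all the demands.
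\end{proof}

\begin{lemma}\label{lem:inseparable}
Suppose that $Q\subseteq E(H_{t,m})$ and that $|J\cap Q|$ is the same for all largest admissible sets $J$. Then $Q=\emptyset$ or $Q=E(H_{t,m})$.
\end{lemma}

\begin{proof}
If $J$ and $J-e+f$ are both largest admissible sets, then $Q$ contains both or neither of $e$ and $f$. Fix $i$ and choose a $(t-1)$-set $I$ with $i\notin I$. In $J_I$, both $x$ and $y$ have degree $t-1$. Any edge of $J_I$ at $z_i$ can therefore be replaced by $xz_i$, or by $yz_i$. Thus $Q$ contains all or none of the edges at $z_i$.

In $J_I-z_iu_i+xz_i$, any edge at $v_i$ can be replaced by $u_iv_i$. The same holds with $u_i$ and $v_i$ interchanged. Hence $Q$ contains all or none of $E_i$.

Finally, let $i\ne j$ and choose a $(t-1)$-set $I$ with $j\in I$ and $i\notin I$. Passing from $J_I$ to $J_{I-j+i}$ raises the number of edges in $E_i$ by one and lowers the number in $E_j$ by one. So $E_i\subseteq Q$ if and only if $E_j\subseteq Q$.
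\end{proof}

\begin{theorem}\label{thm:packing}
Let $G$ be the complement of the disjoint union of $c$ copies of $H_{t,m}$, and let $k=|V(G)|-t-1$. Then
\[
\tau_k(G)=c(3m-t+1)\qquad\text{and}\qquad\beta_k(G)\le c(3m-t).
\]
In particular, there are graphs on $n=17c$ vertices with $\tau_{n-3}(G)=8c$ and $\beta_{n-3}(G)\le7c$.
\end{theorem}

\begin{proof}
Suppose first that $c=1$ and that some partition satisfies $\sum_j\lceil\tau^*(Q_j)\rceil=\tau_k(G)$. Then $|F\cap Q_j|=\lceil\tau^*(Q_j)\rceil$ for all $j$ and all optimal augmentations $F$. By Lemma~\ref{lem:inseparable}, the partition has only one non-empty class. This contradicts Lemmas~\ref{lem:opt} and~\ref{lem:frac}. Hence $\beta_k(G)\le3m-t$.

In general, every biclique and every clump lies within one copy. Its order or demand does not depend on the other copies, because $n-k=t+1$ is fixed. So $\tau_k$ and $\tau^*$ are additive over the copies. Splitting each class of a partition according to the copies cannot decrease the sum of the rounded values, and hence $\beta_k$ is additive too. The last assertion is the case $t=2$, $m=3$.
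\end{proof}

\section{The V\'amos configuration}\label{sec:vamos}

Let $k=n-3$, so that the admissible sets are the square-free $2$-matchings of $H$. Suppose that $H$ is bipartite with colour classes $S$ and $T$. For $Z\subseteq S$, let $\rho(Z)$ be the largest size of an admissible set in $H[Z\cup T]$. This is the rank function of the polymatroid of feasible degree vectors on $S$, see~\cite{FJ,KST}. We say that $\rho$ \emph{embeds} in a matroid with rank function $r$ if there are flats $L_s$, for $s\in S$, such that $\rho(Z)=r(\bigcup_{s\in Z}L_s)$ for all $Z\subseteq S$.

\begin{theorem}\label{thm:vamos}
There is a bipartite graph on eight vertices for which $\rho$ embeds in no matroid with the double circuit property. In particular, $\rho$ is neither linear nor algebraic over any field.
\end{theorem}

\begin{proof}
Let $T=\{x,y\}$ and $S=\{a,b,c,c',d,d'\}$. Join $a$ and $b$ to both $x$ and $y$. Join $c,c'$ to $x$, and join $d,d'$ to $y$. Put $A=\{a\}$, $B=\{b\}$, $C=\{c,c'\}$ and $D=\{d,d'\}$. Each of these four sets has value $2$.

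The square $axby$ gives $\rho(A\cup B)=3$. The degree bounds at $x$ and $y$ give
\[
\rho(A\cup C)=\rho(B\cup C)=\rho(A\cup D)=\rho(B\cup D)=3 .
\]
Also $\rho(C\cup D)=\rho(A\cup B\cup C)=\rho(A\cup B\cup D)=4$, since in each case $x$ and $y$ can be given disjoint pairs of neighbours.

We now follow the argument of Ingleton and Main~\cite{IM}. Suppose that $\rho$ embeds in a matroid with the double circuit property, and let $L_A,L_B,L_C,L_D$ be the corresponding flats of rank two. Any two of $L_A,L_B,L_C$ span a plane, and the three together have rank four. The three planes are therefore distinct, and any two of them intersect precisely in one of the three lines.

We claim that these lines have a common point. If two of them meet, then their common point lies in all three planes, and hence on the third line. If no two meet, choose two distinct points on each line. The six points form a double circuit with three circuits, whose closures are the three planes. The double circuit property then gives a point in all three planes, and so on all three lines. This proves the claim.

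The same argument shows that $L_A,L_B,L_D$ have a common point. The distinct lines $L_A$ and $L_B$ share at most one point, so this point lies on both $L_C$ and $L_D$. Hence $\rho(C\cup D)\le3$, a contradiction. The last assertion follows because full linear and full algebraic matroids have the double circuit property~\cite{DL}.
\end{proof}

\section{Concluding remarks}\label{sec:end}

\noindent 1. The complexity of computing $\tau_k(G)$ remains open. Theorem~\ref{thm:hard} shows that a polynomial algorithm must use more about graphs than the symmetry and bisupermodularity of their demand functions. Theorem~\ref{thm:witness} does not exclude a good characterisation, since a short certificate may describe many separators implicitly. The proof of Lemma~\ref{lem:opt} is such a certificate for our examples.

\medskip
\noindent 2. The functions in Theorem~\ref{thm:hard} take unbounded values. The bounded case includes increasing the connectivity of a graph by any fixed amount, which leads to the following question.

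\begin{question}
For each fixed $c$, can $\tau_k(G)$ be computed in polynomial time when $G$ is $(k-c)$-connected?
\end{question}

\end{document}
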